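\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\title[The dimension of non-autonomous limit sets]{The Hausdorff dimension of arbitrary\\ non-autonomous conformal limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

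\begin{document}

\begin{abstract}
We prove a formula for the Hausdorff dimension of the limit set of every non-autonomous conformal iterated function system with the open set condition. The alphabets may be finite or countable, and no growth or balancing condition is imposed. The formula corrects Bowen's formula by a factor that measures how crowded the pieces of a single level are.

We also find the optimal lower bound for the Hausdorff dimension in terms of the Bowen dimension and the growth of the alphabets. The theorem of Rempe-Gillen and Urba\'nski on sub-exponential growth is an endpoint case.

Finally, we show that the dimensions of the Moran sets on the line with arbitrary prescribed ratios, bounded away from one, fill a closed interval, and we determine its endpoints. The same is done in $\R^d$ when the pieces occupy a sufficiently small proportion of the volume.
\end{abstract}

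\maketitle

\section{Introduction}

\subsection{Background}
A \emph{non-autonomous conformal iterated function system} (NCIFS) $\Phi$ consists of a family $(\phi^{(n)}_a)_{a\in I^{(n)}}$ of conformal contractions of a compact set $X\subset\R^d$ for each time $n\ge1$. The images of $X$ under the maps of one family, which we call \emph{pieces}, have disjoint interiors. (See Definition~\ref{defn:ncifs}.) A word $\om\in I^n:=I^{(1)}\times\dots\times I^{(n)}$ determines the map $\phi_\om:=\phi^{(1)}_{\om_1}\circ\dots\circ\phi^{(n)}_{\om_n}$, and the \emph{limit set} is
\[ J(\Phi):=\bigcap_{n\ge1}\bigcup_{\om\in I^n}\phi_\om(X). \]
We write $r_\om:=\|D\phi_\om\|$ and $r_a=r_a^{(n)}:=\|D\phi_a^{(n)}\|$, omitting the level when it is clear. The classical work of Moran \cite{moran}, Bowen \cite{bowen} and Mauldin and Urba\'nski \cite{MU} suggests comparing the Hausdorff dimension $\HD(J(\Phi))$ with the \emph{Bowen dimension}
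\[ B(\Phi):=\sup\{t\ge0: Z_n(t)\to\infty\},\qquad\text{where}\quad Z_n(t):=\sum_{\om\in I^n}r_\om^t. \]
Throughout, $Z_0:=1$, and the supremum of an empty set of exponents is zero.

One always has $\HD(J(\Phi))\le B(\Phi)\le d$. Rempe-Gillen and Urba\'nski \cite[Theorem~1.1]{RU} proved \emph{Bowen's formula} $\HD(J(\Phi))=B(\Phi)$ under the assumption $\frac1n\log\#I^{(n)}\to0$, and showed that it can fail at every positive exponential rate of growth. This leaves three questions. What is the dimension in general? How far below $B(\Phi)$ can it be, for a given rate of growth? And what do the sizes of the pieces alone say about it?

\subsection*{A formula for all systems}
A \emph{finite subsystem} $F$ is a choice of nonempty finite sets $F^{(n)}\subset I^{(n)}$. It has its own limit set $J(F)$, sums $Z_n^F(t)$ and Bowen dimension $B(F)$. Put
\[ \Delta_n(A):=\diam\bigcup_{a\in A}\phi_a^{(n)}(X)\quad(A\subset I^{(n)}),\qquad
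\Gamma_n^F(t):=\max_{\emptyset\ne A\subset F^{(n)}}\frac{\sum_{a\in A}r_a^t}{\Delta_n(A)^t}. \]
The \emph{crowding factor} $\Gamma^F_n(t)$ involves only the maps used at time $n$. We define the \emph{corrected pressure} by
\[ P^*(t):=\sup_F\ \liminf_{n\to\infty}\frac1n\log\frac{Z_n^F(t)}{\Gamma_n^F(t)}, \]
where $F$ runs through the finite subsystems.

\begin{thm}[Dimension formula]\label{thm:formula}
Let $\Phi$ be any NCIFS, with finite or countable alphabets. Then $P^*(t)\ge0$ for $0<t<\HD(J(\Phi))$, and $P^*(t)<0$ for $t>\HD(J(\Phi))$. In particular,
\[ \HD(J(\Phi))=\sup\{t>0:P^*(t)\ge0\}. \]
\end{thm}

Thus Bowen's formula holds if and only if $P^*\ge0$ on $(0,B(\Phi))$. A comparison of volumes gives $\Gamma_n^F(t)\le C(\#F^{(n)})^{1-t/d}$ for $t\le d$, so the correction disappears when the growth is sub-exponential. For finite alphabets we also obtain a dual formula, in terms of coverings (Theorem~\ref{thm:dual}).

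\subsection*{Growth of the alphabets}
For a system with finite alphabets, let $M_n:=\max_{\om\in I^n}r_\om$ and
\[ \theta(\Phi):=\limsup_{n\to\infty}\frac{\log\#I^{(n)}}{\log(1/M_{n-1})},\qquad
\theta'(\Phi):=\limsup_{n\to\infty}\frac{\log\#I^{(n)}}{\log(1/M_{n})}. \]

\begin{thm}[Optimal bounds in terms of growth]\label{thm:growth}
Let $\Phi$ be an NCIFS with finite alphabets and $B=B(\Phi)>0$, and let $\theta=\theta(\Phi)$, $\theta'=\theta'(\Phi)$. Then
\begin{align}
\HD(J(\Phi))&\ge\frac{B}{1+\theta\,(1/B-1/d)}&&\text{if }\theta<\infty,\label{eqn:growth1}\\
\HD(J(\Phi))&\ge\frac{B-\theta'}{1-\theta'/d}&&\text{if }\theta'<B.\label{eqn:growth2}
\end{align}

Both bounds are optimal. Let $0<B<d$, $0<\theta<\infty$ and $\theta'=\theta B/(\theta+B)$, so that the two right-hand sides agree. Then every number in the closed interval from their common value to $B$ is the dimension of the limit set of a system of similarities with these values of $B,\theta,\theta'$ and with at most exponential growth.
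\end{thm}

Since $M_n$ decays at least exponentially, sub-exponential growth gives $\theta=0$. At most exponential growth gives $\theta<\infty$, and even $\theta=0$ if $\max_a r^{(n)}_a\to0$. Hence \eqref{eqn:growth1} contains the positive parts of both \cite[Theorem~1.1]{RU} and \cite[Theorem~1.2]{RU}.

\subsection*{Prescribed sizes}
Given functions $w_n:I^{(n)}\to[0,1]$, write
\[ w(\om):=w_1(\om_1)\cdots w_n(\om_n),\qquad Z_n(t,w):=\sum_{\om\in I^n}w(\om)r_\om^t. \]
For $0<t<d$ and a sequence of \emph{cut-offs} $\sigma_n>0$, set
\begin{equation}\label{eqn:cutoff}
w_n(a):=\min\{1,(r_a/\sigma_n)^{d-t}\},\qquad V_n:=\sum_{a\in I^{(n)}}\min\{r_a^d,\sigma_n^{d-t}r_a^t\}.
\end{equation}
The effect is that pieces smaller than $\sigma_n$ are counted in proportion to their volume. Let $L$ be the supremum of those $t\in(0,d)$ for which some sequence of cut-offs satisfies
\begin{equation}\label{eqn:L}
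\liminf_{n\to\infty}\frac1n\log\bigl(Z_{n-1}(t,w)\,V_n^{t/d}\bigr)\ge0.
\end{equation}
Let $B_f$ be the supremum of $B(F)$ over all finite subsystems. If the alphabets are finite, then $B_f=B(\Phi)$.

By \emph{ratio data} we mean alphabets $I^{(n)}$, each an initial segment of $\N=\{1,2,\dots\}$ or all of $\N$, together with numbers $r^{(n)}_1\ge r_2^{(n)}\ge\dots>0$ such that $\sup_n r_1^{(n)}<1$. A \emph{realization} in $\R^d$ is an NCIFS of similarities of $[0,1]^d$ with these ratios. The numbers $L$ and $B_f$ depend only on the data and on $d$.

For $d=1$ we need one more exponent. Let $g_k=g_k^{(n)}:=1-\sum_{a<k}r_a^{(n)}$ be the length left free by the $k-1$ largest pieces. Let $U$ be the supremum of those $t\in(0,1)$ for which some subsystem $F^{(n)}=\{1,\dots,k_n\}$ satisfies
\begin{equation}\label{eqn:U}
\liminf_{n\to\infty}\frac1n\log\bigl(Z^F_{n-1}(t)\,\kappa_n\bigr)\ge0,\qquad\text{where}\quad \kappa_n:=\min_{k\le k_n}k^{1-t}\bigl(g^{(n)}_k\bigr)^t.
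\end{equation}

\begin{thm}[The range of possible dimensions]\label{thm:range}\mbox{}
\begin{enumerate}
\item[(a)] Every NCIFS satisfies $L\le\HD(J(\Phi))\le B_f$.
\item[(b)] For any ratio data with $\sum_a r_a^{(n)}\le1$ for all $n$, the set of values of $\HD(J(\Phi))$ over all realizations in $\R$ is exactly $[L,U]$.
\item[(c)] For any ratio data with $\sum_a (r_a^{(n)})^d\le2^{-d-2}$ for all $n$, the set of values of $\HD(J(\Phi))$ over all realizations in $\R^d$ is exactly $[L,B_f]$.
\end{enumerate}
\end{thm}

The condition in (b) says only that a realization exists. In the cases (b) and (c), the ratios force Bowen's formula if and only if $L$ equals the Bowen dimension. The hypothesis in (c) cannot simply be omitted, since there are finite data on the line with $U=0$ and $B_f=1$ (Proposition~\ref{prop:never}). We do not determine the range for tightly packed cubes when $d\ge2$.

\subsection*{Previous and related results}
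For Moran sets, Bowen's formula was proved by Hua, Rao, Wen and Wu \cite{HRWW} when $\log\min_a r_a^{(n)}/\log M_n\to0$; see also the survey \cite{wen}. Miao and Wang \cite{MW} treat conformal systems, in a slightly different setting, under the weaker condition
\[ \bigl(\log\max_a r_a^{(n)}-\log\#I^{(n)}\bigr)/\log M_n\to0. \]
Each of these conditions implies $\theta'=0$. For similarities on the line, Bowen's formula under a growth condition of the type $\theta'=0$ is due to Dai, Wen, Xi and Xiong \cite[Theorem~2]{DWXX}. Both \cite{RU} and \cite{MW} also cover classes of infinite systems that are well approximated by slowly growing subsystems. The sub-exponential theorem has been extended to graph directed systems by Atnip \cite{atnip}, and to systems indexed by trees by Ono \cite{ono}, who minimizes over coverings by cylinders. All these results concern situations in which coverings by cylinders compute the dimension. We are concerned with what happens when they do not.

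If all ratios of a given level are equal, Theorem~\ref{thm:range}(b) is the theorem of Feng, Wen and Wu \cite{FWW} on homogeneous Moran sets. A lower bound for general finite systems is given in \cite[Theorem~3.2]{RU}, and Theorem~\ref{thm:range}(a) sharpens it.

The measures and the stopping-time argument in Section~\ref{sec:lower} are adapted from \cite[Section~3]{RU}, and the use of subsystems goes back to \cite{MU,RU}. Our subsystems, however, are not meant to approximate the pressure. They are chosen one level at a time, with a tolerance that depends on the sum $Z^F_{n-1}(t)$ accumulated so far. Either the process continues forever and yields a measure, or it stops and yields a covering. Each step is a Vitali-type argument, related to discrete versions of Frostman's lemma such as the one in \cite{FO}. The construction in Section~\ref{sec:range} combines van der Corput's digit reversal with the interleaving of digits familiar from Lebesgue's space-filling curve.

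\subsection*{Structure of the paper}
Section~\ref{sec:definitions} fixes the setting and contains the upper estimates. Section~\ref{sec:lower} gives the lower estimates, which are applied to growth conditions in Section~\ref{sec:growth}. Theorem~\ref{thm:formula} is proved in Section~\ref{sec:selection}, and the proof of Theorem~\ref{thm:range} is completed in Section~\ref{sec:range}. The examples showing optimality are in Section~\ref{sec:examples}.

\section{Definitions and Basic Estimates}\label{sec:definitions}

We work in the setting of \cite{RU}. The compact set $X\subset\R^d$ is the closure of its interior, and there is $c>0$ such that
\begin{equation}\label{eqn:density}
\Leb(\interior X\cap\cB(x,s))\ge cs^d\qquad(x\in X,\ 0<s\le\diam X),
\end{equation}
where $\cB(x,s)$ is the open ball. This holds if $X$ is convex, has smooth boundary, or satisfies the cone condition of \cite{MU}. The norm $\|D\phi\|$ is the supremum of $|D\phi|$ over $X$. The letter $C$ denotes positive constants that may depend on the system and on the exponents under consideration, but never on levels, words or sets of symbols.

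\begin{defn}[Non-autonomous systems]\label{defn:ncifs}
An NCIFS on $X$ is a sequence of nonempty, at most countable families $(\phi_a^{(n)}:X\to X)_{a\in I^{(n)}}$ with the following properties.
\begin{enumerate}
\item[(a)] For each $n$, the sets $\phi_a^{(n)}(\interior X)$ are pairwise disjoint.
\item[(b)] All the maps extend to $C^1$ conformal diffeomorphisms of one connected open set $\Omega\supset X$ into itself.
\item[(c)] There is $K\ge1$ such that $|D\phi(x)|\le K|D\phi(y)|$ for $x,y\in\Omega$, whenever $\phi$ is a composition of maps from consecutive levels.
\item[(d)] There is $\eta\in(0,1)$ such that $r_\om\le C\eta^n$ for all $n$ and $\om\in I^n$.
\end{enumerate}
The system is \emph{finite} if every $I^{(n)}$ is finite.
\end{defn}

Put $X_\om:=\phi_\om(X)$, where the empty word corresponds to the identity. Let $I^\infty:=\prod_n I^{(n)}$, and let $\pi:I^\infty\to X$ send an infinite word $\om$ to the point of $\bigcap_nX_{\om|_n}$. The map $\pi$ is continuous, and its image is the Borel set $J(\Phi)$; see \cite[Section~2]{RU}. We write $[\om]\subset I^\infty$ for the cylinder of a finite word, and $[\om A]:=\bigcup_{a\in A}[\om a]$. If the block $\tau$ continues the word $\om$, then (c) gives
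\begin{equation}\label{eqn:mult}
K^{-1}r_\om r_\tau\le r_{\om\tau}\le r_\om r_\tau.
\end{equation}
The following facts are standard; compare \cite[Section~2]{MU}.

\begin{lem}[Geometry of the pieces]\label{lem:geometry}\mbox{}
\begin{enumerate}
\item[(a)] $C^{-1}r_\om|x-y|\le|\phi_\om(x)-\phi_\om(y)|\le Cr_\om|x-y|$ for $x,y\in X$, and likewise for each $\phi_a^{(n)}$.
\item[(b)] $\sum_{a\in A}r_a^d\le C\Delta_n(A)^d$ for $A\subset I^{(n)}$.
\item[(c)] For each $n$, a ball of diameter $r$ meets at most $C$ of the sets $X_\om$ with $\om\in I^n$ and $\diam X_\om\ge r$.
\end{enumerate}
\end{lem}
\begin{proof}
Points $x,y\in X$ can be joined in $\Omega$ by a path of length at most $C|x-y|$, which gives the upper bound in (a). Fix $s_0>0$ such that the $2s_0$-neighbourhood of $X$ lies in $\Omega$. For $s\le s_0$, the set $\phi_\om(\cB(x,s))$ contains $\cB(\phi_\om(x),sr_\om/K)$. Taking $s=\min\{s_0,|x-y|\}$ and using injectivity, we get the lower bound.

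For (b), the disjoint sets $\phi_a^{(n)}(\interior X)$, $a\in A$, have volume at least $r_a^d/C$ and lie in a set of diameter $\Delta_n(A)$.

For (c), suppose that $\phi_\om(x)$ lies in the ball. Let $s:=r/(Cr_\om)$, with the constant from (a), so that $s\le\diam X$. The set $\phi_\om(\interior X\cap\cB(x,s))$ lies within distance $r$ of the ball, and its volume is at least a fixed multiple of $r^d$ by \eqref{eqn:density}. These sets are disjoint for different $\om\in I^n$.
\end{proof}

\begin{lem}[Reduction to finite subsystems]\label{lem:finite}
If $t>0$ and the Hausdorff measure $\cH^t(J(\Phi))$ is positive, then $\cH^t(J(F))>0$ for some finite subsystem $F$. In particular, $\HD(J(\Phi))\le B_f$.
\end{lem}
\begin{proof}
By Frostman's lemma \cite[Theorem~8.8]{mattila}, there is a probability measure $\nu$ on $J(\Phi)$ with $\nu(\cB(x,r))\le Cr^t$. By continuity from below, we can choose finite sets $F^{(1)},F^{(2)},\dots$ in turn so that each of the analytic sets
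\[ \pi\bigl(F^{(1)}\times\dots\times F^{(n)}\times I^{(n+1)}\times I^{(n+2)}\times\cdots\bigr) \]
has measure greater than $1/2$. These sets decrease, and their intersection lies in $J(F)$. So $\nu(J(F))\ge1/2$, and $\cH^t(J(F))>0$. The last claim follows because $\HD(J(F))\le B(F)$ \cite[Lemma~2.8]{RU}.
\end{proof}

We now describe the coverings that will turn out to be sufficient. At each level, some symbols are kept for further subdivision, while the others are covered at once, in groups.

\begin{defn}[Covering sums]
For $t>0$ and $A\subset I^{(n)}$, let $H_n^t(A)$ be the infimum of $\sum_i\Delta_n(A_i)^t$ over all finite families of sets $A_i\subset I^{(n)}$ that cover $A$; in particular $H^t_n(\emptyset)=0$. Define
\[ \Lambda(t):=\inf\sum_{n=1}^m Z^F_{n-1}(t)\,H_n^t\bigl(I^{(n)}\setminus F^{(n)}\bigr), \]
where the infimum is over all $m\ge1$ and all finite sets $F^{(n)}\subset I^{(n)}$, $n\le m$, with $F^{(m)}=\emptyset$.
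\end{defn}

Note that $H^t_n$ is subadditive. Since we may take $A_i\subset A$, its value does not change on passing to a subsystem that contains $A$.

\begin{lem}[Upper bound]\label{lem:upper}
If $\Lambda(t)=0$, then $\cH^t(J(\Phi))=0$.
\end{lem}
\begin{proof}
Every infinite word has a first symbol outside $F$, at some position $n\le m$. Choose a cover $(A_{n,i})_i$ of $I^{(n)}\setminus F^{(n)}$ for each $n$. Then $J(\Phi)$ is covered by the sets $\bigcup_{a\in A_{n,i}}X_{\om a}$ with $\om\in F^{(1)}\times\dots\times F^{(n-1)}$, and such a set has diameter at most $Cr_\om\Delta_n(A_{n,i})$. So the $t$-dimensional Hausdorff content of $J(\Phi)$ is at most $C\Lambda(t)$.
\end{proof}

\section{A lower bound for arbitrary systems}\label{sec:lower}

The first lemma says that a measure needs to be tested only on groups of pieces with a common parent.

\begin{lem}[Mass distribution]\label{lem:mass}
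Let $s,\eps>0$, and let $\mu$ be a probability measure on $I^\infty$ such that
\[ \mu([\om A])\le Ce^{\eps n}\bigl(r_\om\Delta_n(A)\bigr)^s \]
for all $n\ge1$, $\om\in I^{n-1}$ and $A\subset I^{(n)}$. Then $\HD(J(\Phi))\ge s-\eps/\log(1/\eta)$.
\end{lem}
\begin{proof}
Let $\cB$ be a ball of small diameter $r$. For a word $\om\in I^{n-1}$ such that $X_\om$ meets $\cB$ and $\diam X_\om>r$, let $A_\om$ be the set of $a\in I^{(n)}$ such that $X_{\om a}$ meets $\cB$ and $\diam X_{\om a}\le r$. The sets $[\om A_\om]$ cover $\pi^{-1}(\cB)$. The set $\bigcup_{a\in A_\om}X_{\om a}$ has diameter at most $3r$, so $r_\om\Delta_n(A_\om)\le Cr$ by Lemma~\ref{lem:geometry}(a).

By uniform contraction, only levels $n\le C+\log(1/r)/\log(1/\eta)$ occur. By Lemma~\ref{lem:geometry}(c), each level contributes at most $C$ words $\om$. Hence
\[ \mu(\pi^{-1}(\cB))\le C\log(1/r)\,r^{s-\eps/\log(1/\eta)}, \]
and the mass distribution principle applies.
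\end{proof}

A \emph{weight} for the exponent $t$ is a sequence of functions $w_n:I^{(n)}\to[0,1]$ such that
\[ 0<S_n:=\sum_{a\in I^{(n)}}w_n(a)r_a^t<\infty\qquad\text{for all }n. \]
By \eqref{eqn:mult}, we then have $K^{-t}S_n\le Z_n(t,w)/Z_{n-1}(t,w)\le S_n$.

\begin{lem}[Weighted measures]\label{lem:measure}
For every weight there is a probability measure $\mu$ on $I^\infty$ such that $\mu([\om])\le K^tw(\om)r_\om^t/Z_n(t,w)$ for all $n$ and $\om\in I^n$.
\end{lem}
\begin{proof}
Give each $\tau\in I^N$ the mass $w(\tau)r_\tau^t/Z_N(t,w)$. For $n\le N$, the total mass of the extensions of $\om\in I^n$ satisfies the stated bound, by \eqref{eqn:mult}. Pass to a subsequence of values of $N$ along which these totals converge for every finite word $\om$. The bound is summable over $I^n$, so by dominated convergence the limits form a consistent family of probability vectors. Kolmogorov's extension theorem provides $\mu$.
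\end{proof}

\begin{prop}[Lower bound]\label{prop:lower}
Let $0<s\le t$, and let $w$ be a weight for $t$. Suppose that the numbers $c_n\in(0,\infty)$ satisfy
\[ \sum_{a\in A}w_n(a)r_a^t\le c_n\,Z_n(t,w)\,\Delta_n(A)^s \]
for all $n$ and all finite $A\subset I^{(n)}$. If $\gamma\ge0$ and $\limsup\frac1n\log c_n\le\gamma$, then $\HD(J(\Phi))\ge s-\gamma/\log(1/\eta)$.
\end{prop}
\begin{proof}
The hypothesis extends to infinite $A$ by monotone convergence. For every $\eps>\gamma$, the measure of Lemma~\ref{lem:measure} satisfies
\[ \mu([\om A])\le K^tc_nr_\om^t\Delta_n(A)^s\le Ce^{\eps n}(r_\om\Delta_n(A))^s. \]
Apply Lemma~\ref{lem:mass} and let $\eps\to\gamma$.
\end{proof}

\begin{cor}\label{cor:lower}
If $t>0$ and $P^*(t)\ge0$, then $\HD(J(\Phi))\ge t$. Furthermore, $\HD(J(\Phi))\ge L$.
\end{cor}
\begin{proof}
For the first claim, let $\gamma>0$. Choose $F$ so that $c_n:=\Gamma_n^F(t)/Z_n^F(t)$ satisfies $\limsup\frac1n\log c_n\le\gamma$. Apply the proposition with $s=t$ and with $w_n$ the indicator function of $F^{(n)}$, and let $\gamma\to0$.

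For the second, take $t$ and cut-offs satisfying \eqref{eqn:L}. The functions in \eqref{eqn:cutoff} form a weight, since $S_n=\sigma_n^{t-d}V_n$ is finite by Lemma~\ref{lem:geometry}(b). As $w_n(a)r_a^t\le\sigma_n^{t-d}r_a^d$, the same lemma gives
\[ \sum_{a\in A}w_n(a)r_a^t\le S_n\min\Bigl\{1,\frac{1}{V_n}\sum_{a\in A}r_a^d\Bigr\}
\le S_n\Bigl(\frac{1}{V_n}\sum_{a\in A}r_a^d\Bigr)^{t/d}\le\frac{C\,Z_n(t,w)\,\Delta_n(A)^t}{Z_{n-1}(t,w)V_n^{t/d}}. \]
So the proposition applies with $s=t$ and $\gamma=0$.
\end{proof}

Together with Lemma~\ref{lem:finite}, this proves Theorem~\ref{thm:range}(a).

\begin{remark}
For a finite system, the choice $\sigma_n=\min_ar_a^{(n)}$ gives $w\equiv1$ and $V_n\ge\#I^{(n)}\sigma_n^d$. The product in \eqref{eqn:L} is then at least the quantity $\tilde Z_n(t)$ of \cite[Theorem~3.2]{RU}. So the balancing term in that theorem can be omitted.
\end{remark}

\section{Growth conditions}\label{sec:growth}

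H\"older's inequality bounds the mass of a group of pieces by a power of its diameter, at the cost of a power of $\#I^{(n)}$. To obtain the optimal exponent, we compare this cost with the mass of the group itself.

\begin{proof}[Proof of \eqref{eqn:growth1} and \eqref{eqn:growth2}]
Write $N_n:=\#I^{(n)}$ and let $0<t<B$, so that $\inf_nZ_n(t)>0$. Lemma~\ref{lem:measure}, with $w\equiv1$, gives a measure with $\mu([\om])\le Cr_\om^t$ for all finite words. Let $\om\in I^{n-1}$ and $A\subset I^{(n)}$, and suppose that $u:=\mu([\om A])>0$. By H\"older's inequality and Lemma~\ref{lem:geometry}(b),
\begin{equation}\label{eqn:holder}
u\le Cr_\om^t\sum_{a\in A}r_a^t\le CN_n^{1-t/d}\bigl(r_\om\Delta_n(A)\bigr)^t.
\end{equation}
We also have $u\le CM_{n-1}^t$ and $u\le CN_nM_n^t$.

If $\vartheta>\theta$, then $N_n\le CM_{n-1}^{-\vartheta}\le Cu^{-\beta}$ with $\beta=\vartheta/t$. If instead $\theta'<\vartheta<t$, then $M_n\le CN_n^{-1/\vartheta}$, so $u\le CN_n^{1-t/\vartheta}$. Hence $N_n\le Cu^{-\beta}$ with $\beta=\vartheta/(t-\vartheta)$. In both cases, \eqref{eqn:holder} becomes
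\[ u^{1+\beta(1-t/d)}\le C\bigl(r_\om\Delta_n(A)\bigr)^t. \]
By Lemma~\ref{lem:mass}, $\HD(J(\Phi))\ge t/(1+\beta(1-t/d))$. Letting $t\to B$, and $\vartheta\to\theta$ or $\vartheta\to\theta'$ respectively, we obtain the two inequalities.
\end{proof}

\section{Selection of subsystems}\label{sec:selection}

We now show that the bounds of Lemma~\ref{lem:upper} and Corollary~\ref{cor:lower} meet. The main step concerns a single level: crowding can be removed by discarding a set of symbols that is cheap to cover.

\begin{lem}[Selection at one level]\label{lem:selection}
Let $\Phi$ be finite and $t>0$. There is a constant $C_0$ with the following property. For every $n$ and every $\delta>0$, there is $G\subset I^{(n)}$, possibly empty, such that $H_n^t(I^{(n)}\setminus G)\le C_0\delta$ and
\[ \sum_{a\in A}r_a^t\le\frac{2}{\delta}\,\Delta_n(A)^t\sum_{a\in G}r_a^t\qquad\text{for all }A\subset G. \]
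\end{lem}
\begin{proof}
We omit the level, and write $\Sigma(A):=\sum_{a\in A}r_a^t$. By Lemma~\ref{lem:geometry}(a), there is $\lambda_0$, independent of the level, such that $r_a^t\le\frac12\lambda_0\Delta(\{a\})^t$ for all $a$. Put $\lambda_j:=2^j\lambda_0$. Choose sets $G_0\subset G_1\subset\dots\subset I$ such that $G_j$ is maximal under inclusion with the property
\begin{equation}\label{eqn:sparse}
\Sigma(A)\le\lambda_j\Delta(A)^t\qquad\text{for all }A\subset G_j.
\end{equation}

\begin{claim}
$H^t(I\setminus G_j)\le2\cdot3^t\,\Sigma(G_j)/\lambda_j$.
\end{claim}
Indeed, let $a\notin G_j$. By maximality, there is a set $A_a\subset G_j\cup\{a\}$, containing $a$, with $\Sigma(A_a)>\lambda_j\Delta(A_a)^t$. By the choice of $\lambda_0$,
\[ \Sigma(A_a\cap G_j)\ge\tfrac12\lambda_j\Delta(A_a)^t. \]
Go through the sets $A_a$ in order of decreasing $\Delta(A_a)$, and select each one that has no symbol in common with those already selected. Every $A_a$ shares a symbol with a selected set $A_b$ such that $\Delta(A_b)\ge\Delta(A_a)$. The union of the sets attached in this way to a given $A_b$ satisfies $\Delta\le3\Delta(A_b)$. These unions cover $I\setminus G_j$. Since the selected sets are disjoint, summing over them proves the claim.

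Now let $j$ be minimal with $\Sigma(G_j)/\lambda_j\le\delta$; it exists because $I$ is finite. If $j=0$, then covering $G_0$ by singletons gives $H^t(I)\le2\cdot3^t\delta+C\lambda_0\delta$, and we take $G=\emptyset$. If $j>0$, then
\[ \frac{\Sigma(G_j)}{\lambda_j}\ge\frac{\Sigma(G_{j-1})}{2\lambda_{j-1}}>\frac\delta2. \]
So $G=G_j$ has the required properties, by the claim and \eqref{eqn:sparse}.
\end{proof}

\begin{thm}[Covering formula for finite systems]\label{thm:dual}
Let $\Phi$ be finite and $t>0$. Then
\[ \cH^t(J(\Phi))>0\ \Longrightarrow\ \Lambda(t)>0\ \Longrightarrow\ P^*(t)\ge0\ \Longrightarrow\ \HD(J(\Phi))\ge t. \]
In particular, $\HD(J(\Phi))=\inf\{t>0:\Lambda(t)=0\}$.
\end{thm}
\begin{proof}
The first and last implications are Lemma~\ref{lem:upper} and Corollary~\ref{cor:lower}. Suppose that $\Lambda(t)>0$, and fix $\eps>0$ with $2C_0\eps<\Lambda(t)$. Once nonempty sets $F^{(1)},\dots,F^{(n-1)}$ have been chosen, let $F^{(n)}$ be the set given by Lemma~\ref{lem:selection} for
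\[ \delta=\frac{\eps}{n^2Z_{n-1}^F(t)}. \]
If $F^{(n)}$ were empty, we would get $\Lambda(t)\le C_0\eps\sum_{k\le n}k^{-2}<\Lambda(t)$. So the construction never stops, and it defines a finite subsystem $F$. By \eqref{eqn:mult} and the lemma,
\[ Z_n^F(t)\ge K^{-t}Z_{n-1}^F(t)\sum_{a\in F^{(n)}}r_a^t\ge\frac{\eps}{2K^tn^2}\,\Gamma_n^F(t). \]
Hence $P^*(t)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
If $0<t<\HD(J(\Phi))$, then $\cH^t(J(F))>0$ for some finite subsystem, by Lemma~\ref{lem:finite}. Applying Theorem~\ref{thm:dual} to it shows that $P^*(t)\ge0$. If $t>\HD(J(\Phi))$, then $P^*(t)<0$ by Corollary~\ref{cor:lower}.
\end{proof}

\begin{remark}
The supremum over subsystems is needed even for finite systems. Fix $0<t<\log2/\log3$. At level $n$, take the pieces $[0,1/3]$ and $[2/3,1]$, and subdivide an interval of length $\delta_n$ between them so finely that it carries at least half of $\sum_ar_a^t$. The full system then has $Z_n(t)/\Gamma_n(t)\le2Z_{n-1}(t)\delta_n^t$, which can be made to decay arbitrarily fast. Yet its limit set contains the middle-third Cantor set.
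\end{remark}

The covering formula lets us compare two systems one level at a time. The constant lost at each level does not accumulate.

\begin{cor}[Comparison of systems]\label{cor:compare}
Let $\Phi$ and $\Phi'$ be systems with the same alphabets, possibly in spaces of different dimension, and mark the quantities belonging to $\Phi'$ by a prime. Suppose that $t,t'>0$ satisfy
\[ (r'_\om)^{t'}\le r_\om^t\qquad\text{and}\qquad (H')_n^{t'}(A)\le C\Delta_n(A)^t \]
for all finite words $\om$, all $n$ and all finite $A\subset I^{(n)}$. If $\HD(J(\Phi))<t$, then $\HD(J(\Phi'))\le t'$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:finite}, we may assume that the alphabets are finite. Subadditivity gives $(H')_n^{t'}\le CH_n^t$, so $\Lambda'(t')\le C\Lambda(t)$. The right-hand side vanishes by Theorem~\ref{thm:dual}, and Lemma~\ref{lem:upper} applies.
\end{proof}

\section{Systems with prescribed ratios}\label{sec:range}

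Fix ratio data with $\sum_ar_a^{(n)}\le1$ for all $n$. We first bound the dimension of all realizations on the line from above. We then construct a one-parameter family of realizations whose dimension moves continuously from $L$ to $U$.

\begin{prop}[Upper bound on the line]\label{prop:U}
Every realization $\Phi$ in $\R$ satisfies $\HD(J(\Phi))\le U$.
\end{prop}
\begin{proof}
Let $0<t<\HD(J(\Phi))$. By Lemmas~\ref{lem:finite} and~\ref{lem:upper}, we may replace the alphabets by finite initial segments for which $\Lambda(t)>0$. This does not change the numbers $g_k$.

At any level, the pieces with index $a\ge k$ lie in the at most $k$ intervals left free by the first $k-1$ pieces. These intervals have total length $g_k$, so H\"older's inequality gives
\[ H_n^t(\{a:a\ge k\})\le k^{1-t}g_k^t. \]
Fix $0<\eps<\Lambda(t)/2$. Inductively, let $F^{(n)}$ be the longest initial segment of $I^{(n)}$ all of whose elements $k$ satisfy $Z_{n-1}^F(t)k^{1-t}g_k^t\ge\eps n^{-2}$. Then $Z_{n-1}^F(t)H_n^t(I^{(n)}\setminus F^{(n)})\le\eps n^{-2}$. By the choice of $\eps$, no $F^{(n)}$ is empty. So \eqref{eqn:U} holds, and $t\le U$.
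\end{proof}

\subsection*{A family of realizations}
Let $\alpha\in[0,1]$. We describe the realization $\Phi_\alpha$ at one level, which we omit from the notation. Put
\[ v_a:=\sum_{b\ge a}r_b,\qquad g:=1-v_1, \]
so that $g_a=g+v_a$; an empty sum is zero. For $m\ge0$ let $q(m):=\lfloor\alpha m\rfloor$ and $p(m):=m-q(m)=\lceil(1-\alpha)m\rceil$.

For each symbol $a$, define $\xi(a)\in[0,1)$ by its binary digits, as follows. If $p(m)>p(m-1)$, the $m$-th digit of $\xi(a)$ is the $p(m)$-th binary digit of $v_{a+1}\in[0,1)$, where we use the expansion with infinitely many zeros. Otherwise, it is the coefficient of $2^{q(m)-1}$ in the binary expansion of the integer $a$. The resulting sequence has infinitely many zeros and determines $a$, so $\xi$ is injective.

We arrange the pieces in the order given by $\xi$, and spread out the unused length $g$ uniformly:
\[ \phi_a(x):=r_ax+g\,\xi(a)+\sum_{b:\ \xi(b)<\xi(a)}r_b. \]
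These pieces lie in $[0,1]$ and have disjoint interiors. If $T$ is an interval containing $\xi(A)$, then
\begin{equation}\label{eqn:diam}
\Delta(A)\le g|T|+\sum_{a:\ \xi(a)\in T}r_a,
\end{equation}
with equality when $A$ is finite and $T$ is the convex hull of $\xi(A)$.

All dyadic intervals below are closed on the left and open on the right. Let $E\subset[0,1)$ be a dyadic interval of length $2^{-m}$, and write $p=p(m)$, $q=q(m)$. Then $\xi^{-1}(E)$ is the intersection of a residue class modulo $2^q$ with a run of consecutive symbols
\[ R=\{a:v_{a+1}\in W\}, \]
where $W$ is a dyadic interval of length $2^{-p}$. Let $E^*$ be the set $\xi^{-1}(E)$ with its least element (if any) removed, and set
\[ \ell(E):=g2^{-m}+\sum_{a\in E^*}r_a\le1. \]
The ratios of the symbols in $R\setminus\{\min R\}$ add up to at most $2^{-p}$. For $a\in E^*$, the $2^q$ symbols $a-2^q+1,\dots,a$ belong to this set, and their ratios are at least $r_a$. Hence
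\begin{equation}\label{eqn:ell}
\ell(E)\le g2^{-m}+2^{-q}2^{-p}\le2^{1-m}.
\end{equation}

\begin{lem}[Decomposition]\label{lem:decomposition}
Let $A$ be a nonempty finite set of symbols, $\Delta=\Delta(A)$ and $m_0=\lceil\log_2(1/\Delta)\rceil$. Then $A$ is covered by at most $2m_0+4$ of its own symbols, together with at most $2m_0+4$ sets $E^*$ for which $|E|\ge2^{-m_0}$ and $\ell(E)\le2\Delta$.
\end{lem}
\begin{proof}
Let $T$ be the convex hull of $\xi(A)$. Take the maximal dyadic intervals of length at least $2^{-m_0}$ that are contained in $T$. There are at most two of each length, and they satisfy $\ell(E)\le\Delta$ by the case of equality in \eqref{eqn:diam}. The rest of $T$ is covered by at most two dyadic intervals of length $2^{-m_0}$, which satisfy $\ell(E)\le2\Delta$ by \eqref{eqn:ell}. In passing from $\xi^{-1}(E)$ to $E^*$, we lose at most one symbol of $A$ for each interval.
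\end{proof}

\begin{prop}[Dimensions in the family]\label{prop:family}
The function $h(\alpha):=\HD(J(\Phi_\alpha))$ has the following properties.
\begin{enumerate}
\item[(a)] $h(0)=L$.
\item[(b)] $h(\alpha)\ge\alpha U$ for $0<\alpha\le1$.
\item[(c)] If $0\le\alpha\le1$ and $0<\alpha'<1$, then $h(\alpha')\le h(\alpha)+\zeta$, where
\[ \zeta:=\max\Bigl\{\frac{\alpha}{\alpha'},\frac{1-\alpha}{1-\alpha'}\Bigr\}-1\ge0. \]
\end{enumerate}
\end{prop}
\begin{proof}[Proof of (a)]
We know that $L\le h(0)\le1$. Let $L<t<1$ and $\eps>0$. For $\alpha=0$ we have $\xi(a)=v_{a+1}$, so all pieces with $a\ge k$ lie in $[0,2v_k]$.

The quantity $V_n$ in \eqref{eqn:cutoff} is continuous in $\sigma_n$, tends to zero as $\sigma_n\to0$, and equals $v_1$ for $\sigma_n=r_1$. We choose cut-offs inductively. If $Z_{n-1}(t,w)v_1^t\le\eps n^{-2}$ at level $n$, we put $F^{(n)}=\emptyset$ and stop. Otherwise we choose $\sigma_n\in(0,r_1)$ with
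\[ Z_{n-1}(t,w)V_n^t=\eps n^{-2}, \]
and put $F^{(n)}:=\{a:r_a\ge\sigma_n\}$. This is a finite initial segment on which $w_n=1$, and the remaining ratios add up to at most $V_n$. In both cases,
\[ Z^F_{n-1}(t)\,H_n^t(I^{(n)}\setminus F^{(n)})\le2\eps n^{-2}. \]
The process must stop, as otherwise \eqref{eqn:L} would hold although $t>L$. Hence $\Lambda(t)\le4\eps$. Since $\eps$ was arbitrary, $h(0)\le t$ by Lemma~\ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of (b)]
Take $t\in(0,1)$ and $F^{(n)}=\{1,\dots,k_n\}$ satisfying \eqref{eqn:U}. Fix a level $n$, and abbreviate $j=k_n$ and $\kappa=\kappa_n$. Note that $\kappa\le1$. Let $j'\ge j$ be the last symbol with $v_{j'}\ge v_j/2$, and define
\[ w_n(a):=\begin{cases}1&\text{if }a\le j,\\ (r_a/r_j)^{1-t}&\text{if }j<a\le j',\\ 0&\text{if }a>j'.\end{cases} \]
Put $u_a:=w_n(a)r_a^t$ and $S=S_n=\sum_au_a$. The sequence $(u_a)$ is nonincreasing. The quotient $u_a/r_a$ is nondecreasing for $a\le j'$, and constant for $j\le a\le j'$. For $a\le j$ we therefore have $S\ge(u_a/r_a)(v_a-v_{j'+1})\ge(u_a/r_a)v_a/2$. It follows that
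\begin{equation}\label{eqn:u}
u_a\le2Sr_a/v_a\qquad\text{for all }a.
\end{equation}
Moreover $g_k\ge g_j/2$ for $j\le k\le j'$, and so
\begin{equation}\label{eqn:kappa}
k^{1-t}g_k^t\ge\kappa/2\qquad\text{for all }k\le j'.
\end{equation}

\begin{claim}
If $E$ is a dyadic interval and $\ell=\ell(E)$, then $\sum_{a\in E^*}u_a\le\ell^t+32(S/\kappa)\,\ell^{\alpha t}$.
\end{claim}
We may assume that the sum is positive. Let $m,p,q,W,R$ be as above. Suppose first that $0\notin W$. Then $v_a\ge2^{-p}$ on $E^*$. By \eqref{eqn:u} and \eqref{eqn:ell},
\[ \sum_{a\in E^*}u_a\le2^{p+1}S\ell\le4\cdot2^{(1-\alpha)m}S\ell\le8S\ell^\alpha, \]
which suffices.

Now suppose that $0\in W$, so that $R=\{a:a\ge b\}$ for some $b$. Let $k:=\min E^*$. Then $k\le j'$ and $k<b+2^{q+1}$, and $E^*$ consists of all the symbols $k,k+2^q,k+2\cdot2^q,\dots$. By monotonicity of $(u_a)$ and $(r_a)$,
\begin{equation}\label{eqn:progression}
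\sum_{a\in E^*}u_a\le u_k+2^{-q}S\le\ell^t+2^{-q}S,\qquad \ell\ge g2^{-m}+2^{-q}v_k\ge2^{-m}g_k.
\end{equation}
If $k\le2^{m+3}$, then \eqref{eqn:kappa} gives
\[ \ell^t\ge2^{-mt}k^{t-1}\kappa/2\ge2^{-m-4}\kappa. \]
If $k>2^{m+3}$, then $b>2^{m+2}$. So $r_b\le1/b<2^{-m-2}$, and $v_b\ge2^{-p}$ because $b-1\notin R$. Hence $v_k\ge v_b-2^{q+1}r_b\ge2^{-p-1}$, and $\ell^t\ge\ell\ge2^{-m-1}$. In both cases $2^{-m}\le16\ell^t/\kappa$, and therefore
\[ 2^{-q}\le2\cdot2^{-\alpha m}\le32\,\ell^{\alpha t}/\kappa. \]
In view of \eqref{eqn:progression}, the claim is proved.

Let $0<s<\alpha t$. A single symbol $a\in A$ has $u_a\le\Delta_n(A)^t$. So the claim and Lemma~\ref{lem:decomposition} give
\[ \sum_{a\in A}w_n(a)r_a^t\le C(1+S_n/\kappa_n)\,\Delta_n(A)^s \]
for all finite $A$; the logarithmic factor is absorbed by the decrease of the exponent. Since the maps are similarities, $w_n=1$ on $F^{(n)}$ and $\kappa_{n+1}\le1$, we have
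\[ \frac{1+S_n/\kappa_n}{Z_n(t,w)}\le\frac1{Z_n^F(t)\kappa_{n+1}}+\frac1{Z_{n-1}^F(t)\kappa_n}. \]
By \eqref{eqn:U}, Proposition~\ref{prop:lower} applies with $\gamma=0$, and $h(\alpha)\ge s$. Taking the supremum over $s$ and $t$ proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
We use primes for the objects belonging to $\alpha'$. Let $A$, $\Delta$ and $m_0$ be as in Lemma~\ref{lem:decomposition} for $\Phi_\alpha$. Let $E$ be one of the intervals given by that lemma, with length $2^{-m}$, and put $m':=\lceil(1+\zeta)m\rceil$. Then $p'(m')\ge p(m)$ and $q'(m')\ge q(m)$, so the first $m'$ digits of $\xi'(a)$ include all of the first $m$ digits of $\xi(a)$. Hence $\xi^{-1}(E)$ is the union of the $\xi'$-preimages of $2^{m'-m}$ dyadic intervals of length $2^{-m'}$.

Removing the $\xi'$-image of the least symbol cuts one of these intervals into two. So $E^*$ is the union of at most $2^{m'-m}+1\le C\Delta^{-\zeta}$ sets, each of which is the full $\xi'$-preimage of an interval of length at most $2^{-m}$. By \eqref{eqn:diam}, each of them satisfies $\Delta'\le\ell(E)\le2\Delta$.

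Now let $t>h(\alpha)$ and $t'>t+\zeta$. Adding the single symbols from Lemma~\ref{lem:decomposition}, we obtain
\[ (H')_n^{t'}(A)\le C(m_0+1)\Delta^{t'-\zeta}\le C\Delta^t. \]
By Corollary~\ref{cor:compare}, $h(\alpha')\le t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(b)]
The dimension of any realization lies in $[L,U]$, by Corollary~\ref{cor:lower} and Proposition~\ref{prop:U}. Part (c) of Proposition~\ref{prop:family} shows that $h$ is continuous on $(0,1)$. Together with $h\ge L=h(0)$, it also gives continuity at $0$. Finally $\alpha U\le h(\alpha)\le U$, so $h$ is continuous at $1$ and $h(1)=U$. Thus $h$ takes every value in $[L,U]$.
\end{proof}

\subsection*{Higher dimensions}
Realizations can be transferred from intervals to cubes, using Corollary~\ref{cor:compare} once more.

\begin{proof}[Proof of Theorem~\ref{thm:range}(c)]
By part (a), it is enough to realize a given $h\in[L,B_f]$. Consider the ratio data $(r_a^d)$ on the line. Replacing $t$ by $t/d$ and $\sigma_n$ by $\sigma_n^d$ in \eqref{eqn:cutoff} shows that their lower exponent is $L/d$. For these data, every $\kappa_n$ in \eqref{eqn:U} is at least $1/2$, so their upper exponent is at least $B_f/d$. By part (b), they have a realization $\Psi$ with $\HD(J(\Psi))=h/d$.

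Fix a level, and let $Y_a$ be the pieces of $\Psi$. The map
\[ f(x):=x/2+2^{d+1}\Leb\Bigl([0,x]\cap\bigcup_aY_a\Bigr) \]
sends $[0,1]$ into itself, and is increasing and bi-Lipschitz with constants depending only on $d$. Let $s_a$ be the power of two with $r_a\le s_a<2r_a$. The interval $f(Y_a)$ is longer than $2s_a^d$, so it contains a $2^d$-adic interval $E_a$ of length $s_a^d$.

Fix an isomorphism between the tree of $2^d$-adic subintervals of $[0,1]$ and the tree of dyadic subcubes of $[0,1]^d$. The cubes $Q_a$ corresponding to the $E_a$ have sides $s_a$ and disjoint interiors. Let $\phi_a$ be a similarity of ratio $r_a$ that maps $[0,1]^d$ into $Q_a$. This defines a realization $\Phi$ in $\R^d$.

Let $A$ be a finite set of symbols. The intervals $E_a$, $a\in A$, can be distributed among at most $C$ intervals of the tree, each of length at most $C\Delta^\Psi(A)$. Passing to the corresponding cubes gives
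\[ (H^\Phi)^{dt}(A)\le C\Delta^\Psi(A)^t\qquad(t>0). \]
Conversely, the cubes $Q_a$, $a\in A$, can be distributed among at most $C$ dyadic cubes of side at most $C\Delta^\Phi(A)$. The corresponding intervals have length at most $C\Delta^\Phi(A)^d$, and so do the intervals $f(Y_a)\supset E_a$. Hence
\[ (H^\Psi)^t(A)\le C\Delta^\Phi(A)^{dt}. \]
Applying Corollary~\ref{cor:compare} in both directions, we get $\HD(J(\Phi))=d\,\HD(J(\Psi))=h$.
\end{proof}

\section{Extremal examples}\label{sec:examples}

By Theorem~\ref{thm:range}, examples can now be given by specifying ratios only. The data used next have rare levels with very many pieces, as do the counterexamples in \cite[Section~6]{RU}.

\begin{proof}[Proof of optimality in Theorem~\ref{thm:growth}]
Put $\beta:=\theta/B$, and fix an integer $N$ with $N^{1-d/B}\le2^{-d-2}$. At level $n$ we use $N_n$ pieces of ratio $N_n^{-1/B}$. Writing $\Pi_n:=N_1\cdots N_n$, we set
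\[ N_n:=\begin{cases}\lceil\Pi_{n-1}^\beta\rceil&\text{if }n\in\{n_1,n_2,\dots\},\\ N&\text{otherwise.}\end{cases} \]
Here $n_1$ is so large, and $(n_j)$ increases so quickly, that $N_{n_j}\ge N$ and $\Pi_{n_j-1}\le N^{2n_j}$. Then the growth is at most exponential, and Theorem~\ref{thm:range}(c) applies.

We have $Z_n(t)=\Pi_n^{1-t/B}$ and $M_n=\Pi_n^{-1/B}$. So every realization $\Phi$ satisfies
\[ B(\Phi)=B,\qquad\theta(\Phi)=\beta B=\theta,\qquad\theta'(\Phi)=\frac{\beta B}{1+\beta}=\theta'. \]
For $n=n_j$ and any cut-offs,
\[ Z_{n-1}(t,w)V_n^{t/d}\le\Pi_{n-1}^{1-t/B}N_n^{t/d-t/B}\le\Pi_{n-1}^{\,1-t/B-\beta t(1/B-1/d)}. \]
If $t$ exceeds the right-hand side of \eqref{eqn:growth1}, the last exponent is negative. Since $\Pi_{n-1}\ge N^{n-1}$, condition \eqref{eqn:L} then fails. So $L$ is at most the right-hand side of \eqref{eqn:growth1}, and Theorem~\ref{thm:range}(c) provides the required systems.
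\end{proof}

Finally, we show that the exponent $U$ cannot be replaced by the Bowen dimension, in contrast to the homogeneous case \cite{FWW}.

\begin{prop}[Failure of Bowen's formula for every arrangement]\label{prop:never}
There are ratio data on the line, with finite alphabets, all of whose realizations satisfy $\HD(J(\Phi))=0$ and $B(\Phi)=1$.
\end{prop}
\begin{proof}
At level $2j-1$, use two pieces of length $(1-\delta_j)/2$ and $N_j$ pieces of length $\delta_j/N_j$. At level $2j$, use one piece of length $\delta_j$. In any realization, the small pieces of level $2j-1$ lie in at most three intervals of total length $\delta_j$. Hence $J(\Phi)$ is covered by $5\,\#I^{2j-2}$ intervals of length at most $\delta_j$.

Given the earlier levels, choose $\delta_j\le1/4$ so small that $5\,\#I^{2j-2}\,\delta_j^{1/j}\le1/j$. This ensures that $\HD(J(\Phi))=0$. Then choose $N_j$ so large that $Z_{2j}(1-1/j)\ge j$. As $Z_{2j-1}\ge Z_{2j}$, it follows that $Z_n(t)\to\infty$ for every $t<1$. So $B(\Phi)=1$.
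\end{proof}

\end{document}
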